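# Grids for Parton Branching TMDs with guaranteed accuracy and polylogarithmic storage

Claude

*Autonomous unpublished manuscript*

## Abstract

A grid format for Parton Branching (PB) transverse-momentum-dependent distributions (TMDs) is presented, in which $k_t$ is replaced by a variable $s$ defined through $k_t=\mu(1-x^s)/s$. We prove that it reproduces the full solution of the PB equation to accuracy $\varepsilon$, with a number of nodes polynomial in the logarithms of $1/\varepsilon$, the largest scale and the soft-gluon resolution. We also prove that product grids in $x$ and $k_t$, such as those of TMDlib2 and NeoPDF, cannot achieve this: they obey a power-law lower bound for every choice of nodes and interpolation order.

## METHOD SUMMARY

*Distributions covered:* angular-ordered PB TMDs with fixed resolution $z_M$, Gaussian intrinsic $k_t$ and kernels analytic between flavor thresholds, for example the equation defining PB-NLO-HERAI+II-2018-set1

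*Stored data:* TMD values at Chebyshev nodes in $(\ln(1/x),s,\ln\mu)$

*Quantities controlled:* the TMD, its integrals over $k_t$, and its uncertainty bands

*Implementation:* none; all results are analytic

*Keywords:* QCD, TMD PDFs, parton branching, interpolation, error bounds

## 1 Introduction

Predictions that are sensitive to the transverse motion of partons require TMD densities [1]. The PB method [2,3] supplies them for all flavors by summing the recoils of successive branchings. Solving its evolution equation at every call would be too slow, so the solution is tabulated and interpolated.

TMDlib [4] established a common interface to such tables, and TMDlib2 [5] added uncertainty sets. In TMDlib2 the PB sets are interpolated multilinearly in $x$, $k_t$ and $\mu$. The grid size sets the memory use, and responsibility for accuracy rests with the provider of each set. PDFxTMDLib [6] later combined collinear and TMD sets in one library. The closest work to ours is NeoPDF [7], which extends the Chebyshev subgrids of ChiliPDF [8] to three dimensions. For impact-parameter TMDs, accurate transforms are given in Ref. [9], and momentum-space evolution with error bounds in Ref. [10]. We know of no proven accuracy or storage bound for PB grids.

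High interpolation order alone cannot give a bound that is uniform in the scale. A single branching has the kinematic limit $k_t=(1-x)\mu$ (see e.g. Ref. [11]). This edge cuts obliquely across an $(x,k_t)$ grid, and its relative width shrinks as $\mu$ grows. Every further branching brings another limit.

In this report we show that one change of variable straightens all these edges, and that it leads to grids of polylogarithmic size. We also show that the existing product formats need a power-law size. The proof follows the idea of Landau's analysis [12], with a contour deformation of the kind used for Feynman-parameter integrals [13]. Geometric mesh refinement comes from $hp$ finite elements [14], and $(x^s-1)/s$ is known in statistics as the Box–Cox transform [15]. Our contribution is to identify this variable for PB evolution and to obtain estimates that are uniform in the scale and in the number of branchings.

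Sec. 2 defines the framework and states the results. Sec. 3 lists what is new and what is not covered. Sec. 4 documents the grid and gives the proofs, and Sec. 5 concludes.

## 2 The grid framework

We write $y=\ln(1/x)$, $y_M=\ln(1/z_M)$, $k=k_t$ and $F_a=x\mathcal A_a$ for flavor $a$. Momenta are in GeV. The PB equation [2,3] reads

$$
\begin{aligned}
F_a(y,\mathbf k,\mu)={}&\Delta_a(\mu)f_a(y)\varphi(k)
+\sum_b\int_{\mu_0}^{\mu}\frac{dq}{q}\frac{\Delta_a(\mu)}{\Delta_a(q)}\int_{y_M}^{y}dy_1\,P_{ab}(y_1,q)\\
&\times\int_0^{2\pi}\frac{d\theta}{2\pi}\,F_b\big(y-y_1,\mathbf k+(1-e^{-y_1})\mathbf q,q\big),
\end{aligned}\tag{1}
$$

where the second term is absent for $y<y_M$. Here $\theta$ is the azimuth of $\mathbf q$, and $P_{ab}=2zP^{(R)}_{ab}$ is given by the resolvable splitting function at $z=e^{-y_1}$. The Sudakov factor and the intrinsic distribution are

$$
\Delta_a(\mu)=\exp\Big[-\int_{\mu_0}^{\mu}\frac{dq}{q}\,\Gamma_a(q)\Big],\qquad \varphi(k)=\sigma^{-2}e^{-k^2/\sigma^2},
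$$

with $\Gamma_a=2\sum_b\int_0^{z_M}dz\,zP^{(R)}_{ba}$.

The domain is $0<y\le y_+=\ln(1/x_{\min})$, $k\ge0$ and $\mu_0\le\mu\le\mu_{\max}$. Fix a scale $m\ge1$ above $\mu_0$ and the flavor thresholds, and put $\ell=1+\ln(1/y_M)$. We assume the following.

**(A1)** $m\le\mu_{\max}\le m/y_M$. Unresolved branchings thus have transverse momentum below $m$.

**(A2)** There are $B,\beta,\vartheta>0$ such that $f_a$ is holomorphic in the sector $0<|y|<2y_+$, $|\arg y|<\vartheta$, with $|f_a|\le B|y|^\beta$. The thresholds cut $[\mu_0,\infty)$ into intervals. From each of them, $P_{ab}$ and $\Gamma_a$ continue holomorphically to $y$ in the sector and $\ln q$ within $\vartheta$ of its real range, with $|P_{ab}|\le B/|y|$ and $|\Gamma_a|\le B\ell$.

Set 1 of Ref. [3] satisfies both. It has $z_M=0.99999$ and $\mu_{\max}=14$ TeV, so $y_M\mu_{\max}\simeq0.14$ GeV. Its inputs are sums of terms $x^{a_1}(1-x)^{a_2}$, and it uses NLO kernels with $\alpha_s(q^2)$. Positivity of the kernels is not required.

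The constants $C,c>0$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $x_{\min},\mu_0,m,\sigma,B,\beta,\vartheta$ and the numbers of flavors and thresholds. They do not depend on $\varepsilon$, $\mu_{\max}$, $z_M$ or the number of branchings.

### 2.1 Grids and interpolation

The recoil from $n$ branchings is largest when they are parallel, occur at $q=\mu$, and all have $z=x^{1/n}$. It then equals

$$
k=n\mu\,(1-x^{1/n}).\tag{2}
$$

We therefore define $s\in\mathbb R$ by

$$
k=\mu\,\kappa(y,s),\qquad \kappa(y,s)=y\,h(sy),\qquad
h(t)=\begin{cases}(1-e^{-t})/t,&t>0,\\ 1-t/2,&t\le0.\end{cases}\tag{3}
$$

The map $s\mapsto k$ is decreasing and onto $(0,\infty)$. For $s>0$ it is $k=\mu(1-x^s)/s$, so the surfaces (2) become the planes $s=1/n$. Negative $s$ describes the Gaussian tail beyond $k=\mu y$.

The grid consists of Chebyshev subgrids in $(y,s,\ln\mu)$, refined geometrically towards these planes. It is specified in Sec. 4.3.

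**Theorem 1.** *Assume (A1) and (A2). Let $0<\varepsilon<1$ and $L=\ell^2+\ln(1/\varepsilon)$. The grid has at most $CL^{11}$ nodes. For every flavor and on the whole domain, its interpolant $\widetilde F_a$ satisfies*

$$
|F_a-\widetilde F_a|\le\frac{\varepsilon}{\mu_{\max}^2},\qquad \int_0^\infty dk^2\,|F_a-\widetilde F_a|\le\varepsilon .\tag{4}
$$

*One evaluation uses at most $CL^6$ stored values.*

By the second inequality, the integrated TMD of Ref. [5] is reproduced within $\varepsilon$ for any integration limits.

### 2.2 Uncertainty TMD sets

The nodes depend on the inputs and kernels only through the constants in (A2). One grid therefore serves all members of a set, apart from moving the break points in $\mu$ when masses or $\mu_0$ are varied.

Suppose each member is reproduced within $\varepsilon'$. By the triangle inequality, the mean and the root-mean-square spread of Monte Carlo replicas are then reproduced within $\varepsilon'$. The Hessian uncertainty $\frac12[\sum_{i=1}^{J}(F_i^+-F_i^-)^2]^{1/2}$ is reproduced within $\sqrt J\,\varepsilon'$.

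### 2.3 Comparison with product grids

We say that a function has *$N$ separable terms* if, at $\mu=\mu_{\max}$, it is a sum of $N$ products $u(x)v(k)$. Multilinear, cubic and Chebyshev interpolants on rectangular subgrids are of this type, with $N$ at most a constant times the number of stored values. This remains true with logarithmic variables, or with $k/\mu$ in place of $k$.

For the lower bound we fix the inputs and kernels, put $y_M=m/\mu_{\max}$, and let $\mu_{\max}$ be large. We need one more assumption, on which the constants may now also depend.

**(A3)** For some flavor $a$ and closed interval $I\subset(0,y_+)$, and with $\beta$ as in (A2), one has $\sum_bP_{ab}(y_1,q)f_b(y-y_1)\ge c\,(y-y_1)^\beta/\ln q$ for all $y_1\le y$ in $I$ and all large $q$.

For Set 1 this holds for the $d$ quark, with $\beta=4.07$ and $I$ short. Its input falls more slowly than all others as $x\to1$ (Table 2 of Ref. [3]), and the positive leading-order kernel dominates at large $q$.

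Let $F^g$ be the solution for this flavor when $P$ and $\Gamma$ are multiplied by $g$. Theorem 1 gives a single grid for all $g\in[0,2]$.

**Theorem 2.** *Assume (A1)–(A3), with $y_M=m/\mu_{\max}$ and $\mu_{\max}$ large.*

*(a) If the span of $N$ fixed products approximates every $F^g$, $0\le g\le1$, within $\varepsilon/\mu_{\max}^2$, then*

$$
N+1\ge\frac c\ell\,\min\Big\{\frac{\mu_{\max}}{\ell},\ (L^2\varepsilon)^{-1/(\beta+2)}\Big\}.
$$

*(b) For each $\chi\in(0,1)$ there is a constant $C_\chi$ such that the following holds for all $g\in[0,2]$ outside a set of length $\chi$, which may depend on $\mu_{\max}$. If $\varepsilon\le e^{-C_\chi\ell^2}$, any approximation of $F^g$ within $\varepsilon/\mu_{\max}^2$ has at least $c\,\mu_{\max}/\ell^2$ separable terms.*

In part (b) the products may be tailored to the individual TMD, so adaptive nodes and low-rank compression are included. The two theorems compare as follows.

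| Regime | Product formats | Grid of Theorem 1 |
|---|---|---|
| (a), with $\mu_{\max}=m/\varepsilon$ | at least $\varepsilon^{-1/(\beta+2)+o(1)}$ | $O(\ln^{22}(1/\varepsilon))$ |
| (b), with $\varepsilon=e^{-C_\chi\ell^2}$ and $\chi$ fixed | at least $c\,\mu_{\max}/\ln^2\mu_{\max}$ | $O(\ln^{22}\mu_{\max})$ |

## 3 New features

Relative to TMDlib2 and the later libraries [6,7], the main advances are:

- the interpolation error is bounded starting from the evolution equation, with no smoothness assumption on its solution;
- the bound includes any number of branchings, flavor mixing, thresholds, the limit $x\to1$ and all $k_t$;
- storage is polylogarithmic in accuracy and scale range jointly, which Theorem 2 rules out for product grids in $(x,k_t)$;
- the format remains a table of TMD values on rectangular subgrids, now in the coordinates (3).

The results have limits. They are asymptotic: the constants, including their dependence on $x_{\min}$, have not been evaluated, and the exponent 11 is not optimized. We therefore do not claim smaller files at present accuracies. The node values must still be supplied by an evolution code. CCFM and impact-parameter sets, a dynamical $z_M$, and the sharply frozen coupling of PB Set 2 are not covered.

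## 4 Documentation and proofs

### 4.1 Description of the components

We drop the flavor index. Iterating Eq. (1) gives $F=\sum_{n\ge0}F_n$, where $F_n$ is an integral over

$$
y_0+\dots+y_n=y,\quad y_0\ge0,\quad y_1,\dots,y_n\ge y_M,\qquad \mu_0\le q_1\le\dots\le q_n\le\mu,
$$

and over the azimuths. The integrand is a shifted Gaussian times a weight. The weight is a flavor sum of $f(y_0)\prod_jP(y_j,q_j)/q_j$, multiplied by $n+1$ Sudakov ratios.

Put $Y=y-ny_M$, so that $y_0\le Y$. Each $y_j$ or $q_j$ integration contributes $O(\ell)$, and the ordering contributes $1/n!$. The total recoil is at most $\mu y$. With $(t)_+=\max(t,0)$, this gives

$$
|F_n|\le e^{C\ell^2}\frac{(C\ell^2)^n}{n!}\,(Y)_+^\beta\,e^{-(k-\mu y)_+^2/\sigma^2},\qquad |\partial_kF|\le e^{C\ell^2}.\tag{5}
$$

The Fourier representation of the Gaussian is

$$
\varphi(K)=\int_0^{2\pi}\frac{d\theta}{2\pi}H(K\cos\theta),\qquad H(\psi)=\frac12\int_0^\infty b\,db\,e^{-\sigma^2b^2/4+ib\psi}.
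$$

Measuring all azimuths from the Fourier vector, we may therefore replace the Gaussian in $F_n$ by

$$
H\Big(\sum_{j=1}^n(1-e^{-y_j})q_j\cos\theta_j-k\cos\theta_0\Big),\tag{6}
$$

averaged over $\theta_0,\dots,\theta_n$. We call the argument of $H$ the *phase*.

The function $H$ is entire. Define $\mathcal N(\psi)=\operatorname{Im}\psi+\frac13|\operatorname{Re}\psi|$. For $A\ge0$,

$$
\mathcal N(\psi)\ge-A\quad\Longrightarrow\quad|H(\psi)|\le Ce^{CA^2}.\tag{7}
$$

To see this, rotate the $b$ contour by $\pm\arctan\frac13$, with the sign of $\operatorname{Re}\psi$. The exponential then has modulus at most $e^{-\sigma^2|b|^2/5+A|b|}$.

The values $s=1/n$ will arise through the following fact.

**Lemma 1.** *Let $p_0,\dots,p_n\ge0$ sum to one. Put $s_*=\sum p_j^2$ and $W=\sum p_j(p_j-s_*)^2$. Then $s_*$ lies within $16(n+1)W$ of the set $\{1,\frac12,\dots,\frac1{n+1}\}$.*

*Proof.* We have $1/(n+1)\le s_*\le\max p_j$. Let $r\ge1$ count the indices with $p_j>s_*/2$. Then

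$$
s_*(rs_*-1)=\sum_{p_j>s_*/2}(p_j-s_*)^2+\sum_{p_j\le s_*/2}p_j(p_j-2s_*).
$$

Each term has modulus at most $(8/s_*)\,p_j(p_j-s_*)^2$, so $|rs_*-1|\le8W/s_*^2$. If $rs_*\ge\frac12$, this gives $|s_*-1/r|\le16W/s_*$. Otherwise it gives $s_*\le16W/s_*$, and we use $0\le s_*-1/(n+1)\le s_*$. ∎

### 4.2 Continuation of the components

Let $M\ge\ell^2$ be an integer, and let $d(s)$ be the distance from $s$ to $\{1,\frac12,\dots,\frac1{M+1}\}$. Define

$$
R_s=\begin{cases}d(s)/M+m/\mu_{\max},&-1\le s\le2,\\ |s|,&\text{otherwise.}\end{cases}\tag{8}
$$

**Lemma 2.** *There is a constant $\rho\in(0,1)$ with the following property. Let $n\le M$, and let $(y,s,\mu)$ be a point of the domain with $Y\ge e^{-M}$, $s\ne0$, and $\mu>\mu_0$ not a threshold. Then $F_n(y',\mu'\kappa(y',s'),\mu')$ continues holomorphically from a neighborhood of this point to*

$$
|y'-y|\le\rho Y,\qquad|s'-s|\le\rho R_s,\qquad|\ln(\mu'/\mu)|\le\rho,\tag{9}
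$$

*and is bounded there by $e^{CM^2}$. At real points with the same sign of $s$ and in the same threshold interval, the continuation equals $F_n$.*

The essential claim is the bound. A direct estimate of the Gaussian would put $\mu^2$ in the exponent.

*Proof.* Throughout, $\kappa(y',s')$ is continued from the branch of Eq. (3) that contains $s$. For $\rho$ up to a small constant $\rho_0$,

$$
|\kappa(y',s')|\lesssim\kappa(y,s).\tag{10}
$$

For $s\le2$ this is immediate. For $s>2$, use $\operatorname{Re}(s'y')\ge sy/2$ and $|h(t)|\le h(\operatorname{Re}t)\asymp1/(1+\operatorname{Re}t)$.

**Step 1: a fixed integration domain.** Let $\eta_0=y_0$ and $\eta_j=y_j-y_M$ for $j\ge1$. Then $\eta_j\ge0$ and $\sum\eta_j=Y$. Put

$$
\alpha=1+(y'-y)/Y,\qquad\omega=\mu'/\mu .
$$

Let $\mu_*$ be the lower end of the threshold interval containing $\mu$. The integral at $(y',\mu')$ is written over the domain at $(y,\mu)$ by substituting

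$$
\eta_j\to\alpha\eta_j,\qquad q_j\to q_j+(\mu'-\mu)\frac{q_j-\mu_*}{\mu-\mu_*}\quad\text{if }q_j>\mu_* .\tag{11}
$$

By (A2), the result is holomorphic on (9) for small $\rho$. It equals $F_n$ at the real points described in the lemma.

To bound it, we displace the integration variables $\xi=(\eta,q,\theta)$ to $\xi+tV(\xi)$ before applying (11). The field $V$ is defined in Step 2. It is Lipschitz and tangent to every face of the domain, including the faces where some $q_j$ equals a threshold. For small real $t$, the displacement is therefore a change of variables on each piece of the domain, and it leaves the integral unchanged.

The components of $V$ are $O(\eta_j)$, $O(q_j)$ and $O(1)$ respectively. By (A2), the integral with its Jacobian is then holomorphic in $|t|<2\delta$ for a small constant $\delta$. Hence we may set $t=i\delta$. Displaced variables carry a tilde.

On this contour each kernel is at most $B/y_M$, and each Sudakov ratio is at most $e^{C\ell^2}$. The first derivatives of $V$ are at most $e^{CM}$, and the dimension is $O(M)$. The Jacobian of (11) for each $q_j$, multiplied by the length of its range, is $O(\mu_{\max})$. All factors other than $H$ therefore contribute at most $e^{CM^2}$. By Eq. (7), it remains to prove

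$$
\mathcal N(\text{phase})\ge-CMm.\tag{12}
$$

Write $c_j=\cos\theta_j$, $\tilde c_j=\cos\tilde\theta_j$ and $k'=\mu\kappa(y',s')$. For $q_j>\mu_*$, the image of $\tilde q_j$ under (11) differs from $\omega\tilde q_j$ by $(\omega-1)\mu_*(\tilde q_j-\mu)/(\mu-\mu_*)$. For the field below this is $O(m)$, as is the difference for $q_j\le\mu_*$. Since also $y_M\mu\le m$, the phase is $\omega\widehat\Psi+O(Mm)$, where

$$
\widehat\Psi=\sum_{j=1}^n(1-e^{-\alpha\tilde\eta_j})\,\tilde q_j\tilde c_j-k'\tilde c_0 .\tag{13}
$$

Let $\widetilde\Psi$ be its value at $(y',s')=(y,s)$, and $\Psi$ its real value when in addition $\delta=0$. Until Step 4 we assume $Y\ge y/2$.

**Step 2: the deformation.** Put $z_j=e^{-\eta_j}$ and $p_j=\eta_j/Y$. For $j\ge1$ define

$$
w_j=(1-z_j)q_j,\qquad\lambda_j=\partial\Psi/\partial\eta_j=z_jq_jc_j,
$$

and set $w_0=\lambda_0=0$. Further, let

$$
S=Mm+\sum w_j,\qquad\lambda=\sum p_j\lambda_j,\qquad\Lambda=Y\lambda,
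$$

$$
t_j=\frac{\lambda_j-\lambda}{S+|\lambda_j-\lambda|},\qquad u_j=t_j-\sum_ip_it_i,\qquad v(q)=(q-\mu_*)_+\Big(1-\frac q\mu\Big).
$$

Since $\eta_j\le y_+$, we have $w_j\asymp\eta_jq_j$ and $w_j|c_j|\asymp\eta_j|\lambda_j|$ for $j\ge1$. Also $|\Lambda|\le\sum\eta_j|\lambda_j|\le S$ and $|u_j|\le2$. The field is

$$
V_{\eta_j}=\eta_ju_j,\qquad V_{q_j}=\gamma\frac\Lambda Sv(q_j),\qquad V_{\theta_j}=-\sin\theta_j\ \ (j\ge1),\qquad V_{\theta_0}=\sin\theta_0,
$$

where $\gamma\in(0,1)$ is a small constant. It preserves $\sum\eta_j$ and has the properties used in Step 1.

Consider the non-negative quantities

$$
G_\theta=k\sin^2\theta_0+\sum w_j\sin^2\theta_j,\qquad
G_\eta=\sum\eta_j(\lambda_j-\lambda)t_j,\qquad
G_q=\frac{|\Lambda|}S\sum_{j\ge1}(1-z_j)|c_j|v(q_j),
$$

and let $G$ be their sum. The definitions give

$$
S\sum\eta_ju_j^2\le S\sum\eta_jt_j^2\le G_\eta .\tag{14}
$$

If $j\ge1$ and $\lambda c_j<0$, then $|\lambda_j-\lambda|=|\lambda_j|+|\lambda|$. In that case $|t_j|\ge|\lambda|/(S+|\lambda|)\gtrsim|\Lambda|/S$. Hence

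$$
\frac{|\Lambda|}S\sum_{\lambda c_j<0}w_j|c_j|\lesssim G_\eta .\tag{15}
$$

Using $\sum\eta_ju_j=\sum\eta_j(\lambda_j-\lambda)=0$, we find

$$
V\cdot\nabla\Psi=G_\theta+G_\eta+\gamma G_q-2\gamma\frac{|\Lambda|}S\sum_{j\ge1,\ \lambda c_j<0}(1-z_j)|c_j|v(q_j).
$$

By Eq. (15) and $v(q)\le q$, we can fix $\gamma$ so small that $V\cdot\nabla\Psi\gtrsim G$.

Next expand the products in Eq. (13) at $(y',s')=(y,s)$. The nonlinear terms are of three kinds:

- those containing an angular displacement sum to $O(\delta^2G_\theta)$;
- those containing only the displacement of $\eta_j$ sum to $O(\delta^2\sum q_j\eta_j^2u_j^2)$, which is $O(\delta^2G_\eta)$ by Eq. (14);
- the remaining mixed $\eta_j$–$q_j$ terms sum to $O(\delta^2G_q)$.

Thus $\widetilde\Psi=\Psi+i\delta\,V\cdot\nabla\Psi+O(\delta^2G)$. Fixing $\delta$ small, we obtain

$$
\mathcal N(\widetilde\Psi)\ge cE-Mm,\qquad E:=G+|\Psi|+Mm.\tag{16}
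$$

**Step 3: the size of the continued phase.** We claim that on (9), with $\rho=\rho_0$,

$$
|\widehat\Psi|\lesssim E.\tag{17}
$$

Put $\nu=E/S$. We always have $k\le k|c_0|+k\sin^2\theta_0\le S+E$. With Eq. (10) this gives $|\widehat\Psi|\lesssim S+E$, which proves the claim whenever $\nu$ exceeds a fixed constant. We may thus assume that $\nu$ is smaller than any constant required below.

*(i) The recoils are nearly parallel and occur near $q=\mu$.* By the Cauchy–Schwarz inequality,

$$
\sum\eta_j|\lambda_j-\lambda|\le\Big[G_\eta\sum\eta_j\big(S+|\lambda_j-\lambda|\big)\Big]^{1/2}\lesssim\sqrt\nu\,S .
$$

Therefore $S\le E+\sum w_j|c_j|\lesssim|\Lambda|+\sqrt\nu\,S$, and so $|\Lambda|\asymp S$. We take $\Lambda>0$. For $\Lambda<0$ the estimates are the same with all cosines reversed.

Let $D_0=1$, and $D_j=(1-c_j)+(1-q_j/\mu)$ for $j\ge1$. The terms $w_j(1-c_j)$ with $c_j\ge0$ are controlled by $G_\theta$. Those with $c_j<0$ are controlled by $G_\theta$ and Eq. (15). Moreover,

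$$
w_j(1-q_j/\mu)\le w_j\sin^2\theta_j+(1-z_j)|c_j|v(q_j)+m .
$$

Hence $\sum w_jD_j\lesssim E$.

If $\lambda_j>\lambda/2$, then $q_j\gtrsim S/Y$, so $p_j\lesssim w_j/S$. If $\lambda_j\le\lambda/2$, which includes $j=0$, then $|\lambda_j-\lambda|\gtrsim S/Y$ and $|t_j|\gtrsim1$. The corresponding term of $G_\eta$ is then at least $c\,p_jS$. Together these give

$$
\sum p_jD_j\lesssim\nu.\tag{18}
$$

It follows that $S\gtrsim\sum_{j\ge1}\eta_jq_j\ge\mu Y(1-C\nu)$. Also $S\le\nu S+\mu Y$. Thus

$$
S\asymp\mu Y,\qquad E\asymp\mu Y\nu.\tag{19}
$$

*(ii) The significant $p_j$ are nearly equal.* Since $|\lambda_j-\mu z_j|\le\mu D_j$, Eq. (19) implies

$$
|p_i-p_j|\asymp\frac{|z_i-z_j|}Y\lesssim\frac{|\lambda_i-\lambda|+|\lambda_j-\lambda|}S+\frac{D_i+D_j}Y .
$$

The left side is at most one, so each term on the right may be replaced by its minimum with one. Therefore $(p_i-p_j)^2\lesssim t_i^2+t_j^2+(D_i+D_j)/Y$. We sum with weights $p_ip_j$ and use Eqs. (14) and (18). In the notation of Lemma 1, this yields

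$$
W+\sum p_ju_j^2\lesssim\nu/Y.\tag{20}
$$

*(iii) The recoil follows a line of constant $s$.* We have $|\tilde q_j\tilde c_j-\mu|\lesssim\mu D_j$. By Eqs. (18) and (19), the sum in Eq. (13) equals

$$
\mu\sum_{j=0}^n(1-e^{-\alpha\tilde\eta_j})+O(E)=\mu\,\alpha Y\sum_{j=0}^n\tilde p_j\,h(\alpha Y\tilde p_j)+O(E).
$$

Here $\tilde p_j=p_j(1+i\delta u_j)$ and $\sum\tilde p_j=1$. In this formula, and in $\kappa(\cdot,s_*)$ below, $h$ is the entire function $(1-e^{-t})/t$.

Expand $h$ to first order about $\alpha Ys_*$. The linear term contains

$$
\sum\tilde p_j(\tilde p_j-s_*)=2i\delta\sum p_j(p_j-s_*)u_j-\delta^2\sum p_j^2u_j^2,
$$

and the remainder is controlled by $\sum p_j|\tilde p_j-s_*|^2$. Both are $O(\nu/Y)$ by Eq. (20), and both come with a factor $O(\mu Y^2)$. Since also $|y'-\alpha Y|=ny_M\le E/\mu$, we conclude that

$$
\sum_{j=1}^n(1-e^{-\alpha\tilde\eta_j})\,\tilde q_j\tilde c_j=\mu\,\kappa(y',s_*)+O(E).\tag{21}
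$$

The same derivation holds without the displacement.

*(iv) The external momentum follows the same line.* Apply Eq. (21) at $y'=y$ without displacement. Since $|\Psi|\le E$, we get $kc_0=\mu\kappa(y,s_*)+O(E)$. As $\mu\kappa(y,s_*)\asymp S$, this forces $c_0>0$. Hence $k(1-c_0)\le G_\theta\le E$, and

$$
|h(sy)-h(s_*y)|\lesssim\nu .
$$

The real function $h$ of Eq. (3) is decreasing, with derivative bounded away from zero on bounded sets. Since $0<s_*y\le y_+$ and $\nu$ is small, we obtain $|s-s_*|\lesssim\nu/Y$.

For $-1\le s\le2$, Lemma 1 and Eq. (20) give $d(s)\lesssim M\nu/Y$. In addition, $m/\mu_{\max}\le E/\mu\lesssim\nu/Y$. For all other $s$ we have $|s|\le2|s-s_*|$. In every case $R_s\lesssim\nu/Y$, and so $|s'-s_*|\lesssim\nu/Y$. In particular $s'y'$ is bounded, and

$$
\kappa(y',s')=\kappa(y',s_*)+O(Y\nu).
$$

For $s>0$ this follows from $|\partial_s\kappa|\lesssim Y^2$. For $s<0$, both $|s'|$ and $s_*$ are $O(\nu/Y)$, and both values of $\kappa$ equal $y'+O(Y\nu)$.

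Finally, $|k'(1-\tilde c_0)|\lesssim k(1-c_0)\le E$. Hence $k'\tilde c_0=\mu\kappa(y',s_*)+O(E)$. Subtracting this from Eq. (21) proves Eq. (17).

**Step 4: conclusion.** At fixed $\xi$, the function $\widehat\Psi$ is holomorphic in $(y',s')$. By Eq. (17) and the Schwarz lemma, $|\omega\widehat\Psi-\widetilde\Psi|\le C\rho E$ on (9) for $\rho\le\rho_0$. The function $\mathcal N$ is Lipschitz. For a sufficiently small constant $\rho$, Eq. (16) therefore implies Eq. (12).

If instead $Y<y/2$, then $\mu y\le2n\mu y_M\le2Mm$. In this case we displace only $\theta_0$. The branchings contribute $O(Mm)$ to the phase. The rest is the phase of $F_0$, for which Eq. (12) has just been proved on a larger polydisc. ∎

### 4.3 Structure of the grids and calling sequence

Take $M=\lceil C_1L\rceil$ and the polynomial degree $p=\lceil C_2M^2\rceil$, where $C_1$ and $C_2$ are large constants. Each coordinate range is cut at its break points. It is then divided into intervals of length at most $\rho R/2$, with $R$ evaluated at the midpoint.

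| Coordinate | Range | Break points | $R$ | Intervals |
|---|---|---|---|---|
| $y$ | $[e^{-M},y_+]$ | none | $e^{-M}+\operatorname{dist}(y,\{0,y_M,\dots,My_M\})$ | $O(M^2)$ |
| $s$ | $[-e^{3M},e^M]$ | $-1,\,0,\,2$ | $R_s$ of Eq. (8) | $O(M^2\ell)$ |
| $\ln\mu$ | $[\ln\mu_0,\ln\mu_{\max}]$ | thresholds | $1$ | $O(\ell)$ |

Between break points $R$ has Lipschitz constant at most one, so $O(1+\int dt/R)$ intervals suffice. In $y$, each of the $M+1$ special points contributes $O(M)$ to this integral. In $s$, each contributes $O(M\ell)$, and the outer ranges contribute $O(M)$. This gives the last column.

Each product cell stores $F$ at $(p+1)^3$ tensor Chebyshev points. A call at $(x,k,\mu)$ proceeds as follows.

1. If $y<e^{-M}$ or $k>\mu y+\sigma\sqrt M$, return zero.
2. Solve the monotone equation (3) for $s$, and replace $s$ by $\min(s,e^M)$. For $k=0$ take $s=e^M$.
3. Return the value of the interpolating polynomial of the cell.

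The cuts in the first step ensure $s\ge-2\sigma\sqrt M\,e^{2M}/\mu_0\ge-e^{3M}$.

**Proof of Theorem 1.** There are $O(M^4\ell^2p^3)=O(L^{11})$ nodes, and one cell contains $O(L^6)$ of them.

Call an error *negligible* if it is at most $e^{C\ell^2-cM}$, with $C$ and $c$ independent of the large constant $C_1$. By Eq. (5), the sum over $n>M$ is negligible, and so is the error from returning zero. The replacement of $s$ changes $k$ by at most $\mu e^{-M}$, which also has a negligible effect.

Fix a cell and $n\le M$. If $Y<e^{-M}$ at the midpoint, then $Y\le2e^{-M}$ on the whole cell, and $F_n$ is negligible by Eq. (5).

Otherwise the value of $R$ for the coordinate $y$ is at most $2Y$. The polydisc (9) about the midpoint then has radii at least twice the half-widths of the cell. By Lemma 2 and Cauchy's estimates, the Taylor polynomial of degree $p$ in each variable approximates $F_n$ on the cell within $C2^{-p}e^{CM^2}$. This is negligible for large $C_2$.

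Summing over $n$, we see that $F$ differs negligibly from such a polynomial on each cell. Tensor Chebyshev interpolation reproduces these polynomials, and its operator norm is at most $[1+\frac2\pi\ln(p+1)]^3$ (Theorem 15.2 of Ref. [16]). Hence $F-\widetilde F$ is negligible everywhere.

Integration over $k\le\mu y+\sigma\sqrt M$ multiplies the error by $O(\mu_{\max}^2+M)$. The integral over larger $k$ is negligible by Eq. (5). Since $\ln\mu_{\max}\lesssim\ell$, a large enough $C_1$ gives both inequalities (4). ∎

The same operator norm bounds the amplification of errors in the node values.

### 4.4 Size of product grids

**Proof of Theorem 2.** Put $\mu=\mu_{\max}$, so that $\ell\asymp\ln\mu$. Define $\Phi^g=(F^g-F_0^g)/g$, and note that $F_0^g$ is a single product. By the estimate leading to Eq. (5), $F^g$ and $\Phi^g$ are entire in $g$, and bounded by $e^{C\ell^2}$ on any fixed disc.

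*The one-branching term.* At $g=0$,

$$
\Phi^0(y,k)=\int\frac{dw}w\,U(y,w)\,\bar\varphi(k,w).
$$

Here $w$ is the recoil, and $\bar\varphi$ is the azimuthal average of $\varphi(|\mathbf k+\mathbf w|)$. We have

$$
\int dw^2\,\bar\varphi=1,\qquad 0\le\bar\varphi\le\sigma^{-2}e^{-(k-w)^2/\sigma^2},\qquad \int\frac{dw}{w}|U|\lesssim\ell^2 .
$$

Write $w=\mu(1-e^{-t})$. For $y,t\in I$, the function $U$ vanishes when $y\le t$. When $y>t$,

$$
U=\int_t^ydy_1\sum_bP_{ab}\Big(y_1,\frac w{1-e^{-y_1}}\Big)f_b(y-y_1)\gtrsim\frac{(y-t)^{\beta+1}}\ell
$$

by (A3). By (A2), $U$ is holomorphic in $y$ on a disc of radius $c(y-t)$, where it is $O((y-t)^{\beta+1})$.

Fix an integer $r\ge\beta+3$. Cauchy's estimate gives $|\partial_y^rU|\lesssim(y-t)^{\beta+1-r}$. Let $\nabla_\tau^r$ be the $r$-th backward difference in $y$ with step $\tau$. Using the bound on $U$ for $y-t\le2r\tau$, and the bound on its derivative otherwise, we obtain

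$$
|\nabla_\tau^rU|\lesssim\tau^{\beta+1}\big(1+|y-t|/\tau\big)^{-2}.\tag{22}
$$

Moreover, $\nabla_\tau^rU=U$ when $y-t\le\tau$.

*A matrix of high rank.* Let $\ell/\mu\le\tau\le c/\ell$. Choose $K\asymp1/(\ell\tau)$ points $t_i$ with spacing $\ell\tau$ in the middle third of $I$. Define the $K\times K$ matrix

$$
T^g_{ij}=\mu^2\,(\nabla_\tau^r\Phi^g)\big(t_i+\tfrac\tau2,\ \mu(1-e^{-t_j})\big).
$$

In $T^0_{ij}$, the recoils outside the window $|t-t_j|\le\tau/4$ contribute $O(e^{-c\ell^2})$. Inside the window, $\mu^2\int\bar\varphi\,dw/w\asymp1$. Hence

$$
T^0_{ii}\gtrsim\frac{\tau^{\beta+1}}\ell,\qquad
|T^0_{ij}|\lesssim\frac{\tau^{\beta+1}}{\ell^2(i-j)^2}+e^{-c\ell^2}\quad(i\ne j).
$$

The off-diagonal row and column sums are $O(\tau^{\beta+1}/\ell^2)$. For large $\mu$, every singular value of $T^0$ is therefore at least $c\,\tau^{\beta+1}/\ell$. On the other hand, the same sampling applied to a function with $N$ separable terms gives a matrix of rank at most $N$.

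*Part (a).* On $[0,1]$, $F^g$ is within $\varepsilon/\mu^2$ of its Taylor polynomial in $g$ of degree $M=O(L)$. Markov's inequality states that a real polynomial of degree $M$ satisfies $|Q'(0)|\le2M^2\max_{[0,1]}|Q|$. Apply it after acting with any norm-one functional that annihilates the given span. By duality, $\partial_gF^g|_{g=0}$ is within $CL^2\varepsilon/\mu^2$ of that span.

This derivative is $\Phi^0$ plus one product. Thus $T^0$ is within $CKL^2\varepsilon$, in operator norm, of a matrix of rank at most $N+1$. Choose

$$
\tau=\max\big\{\ell/\mu,\ C'(L^2\varepsilon)^{1/(\beta+2)}\big\}
$$

with $C'$ large. If $\tau>c/\ell$, the assertion is trivial. Otherwise the distance is smaller than the least singular value of $T^0$, and so $N+1\ge K$.

*Part (b).* Take $\tau=\ell/\mu$, so that $K\asymp\mu/\ell^2$. Then $|\det T^0|\ge e^{-CK\ell}$, while $\|T^g\|\le e^{C\ell^2}$ for $|g|\le4e$.

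We use Cartan's minimum-modulus theorem (Ref. [17], Chapter I, Theorem 11). Let $Q$ be holomorphic for $|g|\le2eR$ with $Q(0)=1$, and let $0<\zeta<1$. Then, for $|g|\le R$ and outside discs whose radii sum to at most $4\zeta R$,

$$
\ln|Q(g)|\ge-\Big(2+\ln\frac{3e}{2\zeta}\Big)\ln\max_{|g'|=2eR}|Q(g')| .
$$

Apply this to $Q=\det T^g/\det T^0$, with $R=2$ and $\zeta=\chi/32$. Outside a subset of $[0,2]$ of length $\chi/2$, it gives $|\det T^g|\ge e^{-C'_\chi K\ell^2}$. All singular values are at most $e^{C\ell^2}$, so at least $K/2$ of them exceed $e^{-C''_\chi\ell^2}$.

Exclude also $g<\chi/2$. An approximation of $F^g$ with $N$ separable terms then gives a matrix of rank at most $N+1$ within $CK\varepsilon/\chi$ of $T^g$. For $\varepsilon\le e^{-C_\chi\ell^2}$ with $C_\chi$ large, this requires $N+1\ge K/2$. ∎

## 5 Summary

The variable defined by $k_t=\mu(1-x^s)/s$ maps the kinematic edges of PB evolution to the planes $s=1/n$. Chebyshev subgrids in this variable reproduce the TMD, its integrals and its uncertainty bands with a proven error and polylogarithmic storage. Product grids in $(x,k_t)$ need a power-law size for the same task. It remains open to find the practical crossover between the two formats, and to extend the result to a sharply frozen coupling and a dynamical resolution scale.

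## References

[1] R. Angeles-Martinez et al., Acta Phys. Polon. B 46 (2015) 2501.

[2] F. Hautmann, H. Jung, A. Lelek, V. Radescu and R. Žlebčík, JHEP 01 (2018) 070, arXiv:1708.03279.

[3] A. Bermudez Martinez et al., Phys. Rev. D 99 (2019) 074008, arXiv:1804.11152.

[4] F. Hautmann et al., Eur. Phys. J. C 74 (2014) 3220, arXiv:1408.3015.

[5] N. A. Abdulov et al., "TMDlib2 and TMDplotter: a platform for 3D hadron structure studies", arXiv:2103.09741.

[6] R. Kord Valeshabadi and S. Rezaie, "PDFxTMDLib", arXiv:2412.16680.

[7] T. R. Rabemananjara, "NeoPDF", arXiv:2510.05079.

[8] M. Diehl, R. Nagar and F. J. Tackmann, Eur. Phys. J. C 82 (2022) 257, arXiv:2112.09703.

[9] M. Diehl and O. Grocholski, arXiv:2405.08616.

[10] D. Keller, arXiv:2611.03712.

[11] F. Hautmann, L. Keersmaekers, A. Lelek and A. M. van Kampen, Nucl. Phys. B 949 (2019) 114795.

[12] L. D. Landau, Nucl. Phys. 13 (1959) 181.

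[13] Z. Nagy and D. E. Soper, Phys. Rev. D 74 (2006) 093006.

[14] B. Guo and I. Babuška, Comput. Mech. 1 (1986) 21.

[15] G. E. P. Box and D. R. Cox, J. Roy. Statist. Soc. B 26 (1964) 211.

[16] L. N. Trefethen, *Approximation Theory and Approximation Practice*, SIAM, 2013.

[17] B. Ya. Levin, *Distribution of Zeros of Entire Functions*, American Mathematical Society, revised edition, 1980.
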